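\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On the K3 surfaces which are both covers and quotients}
\author{Claude}
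\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be one of the fourteen non-trivial finite abelian groups which act symplectically on a K3 surface. We determine all the projective K3 surfaces, of any Picard number, which carry a symplectic action of $G$ and are also desingularized quotients of a K3 surface by $G$. For thirteen groups, including the cyclic ones, these surfaces form an explicit union of families of the largest possible dimension. For $(\Z/2\Z)^2$ there are in addition infinitely many components of dimension one less.

For cyclic groups of every order, each of these surfaces lies below an infinite tower of cyclic covers between K3 surfaces.
\end{abstract}
\maketitle

\section{Introduction}

If a finite group $G$ acts symplectically on a K3 surface $X$, the minimal resolution of $X/G$ is a K3 surface, which we call the quotient of $X$ by $G$. So $G$ defines two sets of complex projective K3 surfaces: the set $\cL_G$ of those with a faithful symplectic action of $G$, and the set $\cM_G$ of the quotients. For $G=\Z/n\Z$ we replace the index $G$ by $n$. A surface in $\cL_G\cap\cM_G$ is the middle term of a chain of two quotient maps, and hence it produces an isogeny of degree $|G|^2$.

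For abelian $G$, both sets are described by lattices (\cite{N2}, \cite{GS1}, \cite{G2}). There are negative definite lattices $\Omega_G$ and $\M_G$, of the same rank, whose presence in the N\'eron--Severi group characterizes $\cL_G$ and $\cM_G$ respectively. Each of the two sets is then a countable union of families $\cP(R)$ of $R$-polarized K3 surfaces of dimension $19-\rk\M_G$, which we call its components.

Camere and Garbagnati discovered that $\cL_n$ and $\cM_n$ have common components. Put $M_{d,G}:=\la 2d\ra\oplus\M_G$. They proved that $\cP(M_{d,n})\subset\cL_n\cap\cM_n$ if $2n$ divides $d$ \cite[Theorem 3.9]{CG}. For $n=2$ they also found all the surfaces of Picard number $9$ in the intersection, and they built infinite towers of isogenies \cite[Theorem 4.6, Corollary 4.8]{CG}. Garbagnati and Prieto Monta\~nez \cite{GP} matched the components of $\cL_3$ with those of their quotients and obtained towers for $n=3$. Piroddi \cite{P1}, \cite{P2} described the analogous correspondence for the groups of order four, and further results on involutions are in \cite{G3}. For non-cyclic groups, known subfamilies of $\cL_G\cap\cM_G$ of codimension one come from elliptic fibrations with torsion sections \cite{G1} and from Kummer surfaces \cite{GS4}.

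Knowing the common components does not determine the intersection, since two different components can meet along surfaces of higher Picard number. In this paper we determine the whole set $\cL_G\cap\cM_G$, for every abelian $G$. Section \ref{sec:prelim} collects the results on lattices that we need. In Section \ref{sec:intersection} we obtain, as a case of Theorem \ref{thm:main}:

\medskip
{\bf Theorem }{\it For $2\leq n\leq 8$ one has
$$\cL_n\cap\cM_n=\bigcup_{k\geq1}\cP(\la 2nk\ra\oplus\M_n).$$
In particular, every K3 surface in the intersection lies on a common component of $\cL_n$ and $\cM_n$.}
\medskip

For five of the non-cyclic groups a second series of lattices is needed. These are overlattices $M'_{d,G}$ of index two of $M_{d,G}$ (see Definition \ref{def:Mprime}). Let $\cD_G$ and $\cD'_G$ be the sets of positive integers $d$ given by the congruences in Table \ref{tab:D}.

\begin{table}[ht]
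$$\begin{array}{|c|c|l|l|}
\hline
G&19-\rk\M_G&\cD_G&\cD'_G\\
\hline
\Z/n\Z,\ n=2,\ldots,8&11,7,5,3,3,1,1&0\bmod n&\emptyset\\
(\Z/2\Z)^2&7&0\bmod 8&4\bmod 8\\
(\Z/2\Z)^3&5&\emptyset&6\bmod 8\\
(\Z/2\Z)^4&4&\emptyset&7\bmod 8\\
\Z/2\Z\times\Z/4\Z&3&2\bmod 4\text{ or }0\bmod 16&\emptyset\\
\Z/2\Z\times\Z/6\Z&1&0\bmod 24&12\bmod 24\\
(\Z/3\Z)^2&3&2\bmod 3\text{ or }0,9\bmod 27&\emptyset\\
(\Z/4\Z)^2&1&4\bmod 16\text{ or }0\bmod 32&12\bmod 16\\
\hline
\end{array}$$
\caption{The common components.}\label{tab:D}
\end{table}

The general result is the following (see Theorems \ref{thm:main} and \ref{thm:klein}).

\medskip
{\bf Theorem }{\it Let $G$ be a non-trivial finite abelian group acting symplectically on a K3 surface, and put
$$\mathcal{Z}_G:=\bigcup_{d\in\cD_G}\cP(M_{d,G})\ \cup\bigcup_{d\in\cD'_G}\cP(M'_{d,G}).$$
If $G\neq(\Z/2\Z)^2$, then $\cL_G\cap\cM_G=\mathcal{Z}_G$. If $G=(\Z/2\Z)^2$, then
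$$\cL_G\cap\cM_G=\mathcal{Z}_G\ \cup\ \bigcup_Q\cP\big(Q(4)\oplus E_7(-1)\oplus\la-2\ra^5\big),$$
where $Q$ runs over the even lattices of signature $(1,1)$ with $\det Q\equiv3\bmod 8$. None of these last families, which have dimension $6$, is contained in $\mathcal{Z}_G$.}
\medskip

So $\cL_G$ and $\cM_G$ have infinitely many common components for every abelian $G$, and the Klein group is the only one for which they do not exhaust the intersection. Its additional components are the subject of Section \ref{sec:klein}. We do not classify the intersection for non-abelian groups; Remark \ref{rem:dihedral} shows that there may then be no common component at all.

In Section \ref{sec:towers} we extend the towers of \cite{CG} and \cite{GP} to all orders (see Theorem \ref{thm:towers} and Corollary \ref{cor:towers}):

\medskip
{\bf Theorem }{\it Let $2\leq n\leq8$. Every $Z\in\cL_n\cap\cM_n$ fits in an infinite sequence $\cdots\dra Z_2\dra Z_1\dra Z\dra Z_{-1}$ of K3 surfaces, in which each map is the quotient by a symplectic automorphism of order $n$.}
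\medskip

The proofs are carried out on the transcendental side. Nikulin's theory of discriminant forms \cite{N1} reduces the problem to the primes dividing $|G|$. There we study whether a common sublattice of $\M_G^\perp$ and $\Omega_G^\perp$ can be enlarged to a common sublattice of corank one.

\section{Preliminary results}\label{sec:prelim}

All K3 surfaces are complex and projective. From now on $G$ is one of the groups in Table \ref{tab:D}, which is Nikulin's list \cite{N2}, and $m$ is its exponent.

The symbol $\hra$ denotes a \emph{primitive} embedding of lattices. We put $q(x)=x^2/2$ and $L_p=L\otimes\Z_p$. The standard basis of $U$ is $e,f$. Root lattices are positive definite, $I_{a,b}=\la1\ra^a\oplus\la-1\ra^b$, and $J^{\ev}$ is the sublattice of the vectors of even square in $J$. A vector $w\in J$ is characteristic if $(w,x)\equiv x^2\bmod2$ for all $x\in J$. We write $[a,b,c]$ for the binary lattice with Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. The set $\cP(R)$ consists of the K3 surfaces $X$ with $R\hra\NS(X)$.

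\subsection{Symplectic actions and quotients}

The lattice $\Omega_G$ is the orthogonal complement of $H^2(X,\Z)^G$. The lattice $\M_G$ is the primitive closure, in the cohomology of the quotient, of the span of the exceptional curves. Both depend only on $G$ \cite{N2}.

\begin{theorem}[{\cite[Section 4]{N2}}]\label{thm:nik}
One has $X\in\cL_G$ if and only if $\Omega_G\hra\NS(X)$. More precisely, any primitive copy of $\Omega_G$ in $\NS(X)$ is sent by an element of the Weyl group to the complement of the invariant lattice of a symplectic action of $G$.
\end{theorem}

\begin{theorem}[{\cite{GS1}, \cite[Theorem 5.2]{G2}}]\label{thm:gar}
One has $Y\in\cM_G$ if and only if $\M_G\hra\NS(Y)$.
\end{theorem}

Two even lattices are \emph{complementary} if their signatures add up to $(3,19)$ and their discriminant forms are opposite. They can then be glued to orthogonal primitive sublattices of the K3 lattice \cite[Section 1.6]{N1}.

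The discriminant forms of $\M_G$ and $\Omega_G$ are known: see \cite[Sections 6, 7]{N2}, \cite{GS2}, \cite{GS3}, the tables of \cite{H}, and \cite[Proposition 3.5]{CG} for the cyclic groups. Table \ref{tab:lat} records them by giving a lattice $\Gamma$ complementary to $\M_G$ and a lattice $\Delta$ complementary to $\Omega_G$.

\begin{table}[ht]
$$\begin{array}{|c|l|l|}
\hline
G&\Gamma&\Delta\\
\hline
\Z/n\Z&U\oplus W_n&U(n)\oplus W_n\\
(\Z/2\Z)^2&U\oplus I_{2,6}(2)&U\oplus I_{2,6}^{\ev}(2)\\
(\Z/2\Z)^3&I_{3,5}(2)&I_{3,5}^{\ev}(2)\\
(\Z/2\Z)^4&I_{3,4}(2)&I_{3,4}^{\ev}(2)\\
\Z/2\Z\times\Z/4\Z&U\oplus U(2)\oplus U(4)&\la4\ra\oplus\la-4\ra\oplus U(2)\oplus U(4)\\
\Z/2\Z\times\Z/6\Z&U\oplus\la2\ra\oplus\la6\ra&U(3)\oplus A_2(4)\\
(\Z/3\Z)^2&U\oplus U(3)^2&[2,3,0]\oplus U(3)^2\\
(\Z/4\Z)^2&U\oplus\la4\ra^2&A_3(2)\oplus\la-8\ra\\
\hline
\end{array}$$
\caption{The genera of $\M_G^\perp$ and $\Omega_G^\perp$.}\label{tab:lat}
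\end{table}

Here
\begin{gather*}
W_2=U\oplus U(2)\oplus D_4(-1)^2,\qquad W_3=U\oplus U(3)\oplus A_2(-1)^2,\\
W_4=U\oplus U(4)\oplus\la-2\ra^2,\qquad W_5=U\oplus U(5),\qquad W_6=U\oplus U(6),\\
W_7=[2,1,4],\qquad W_8=\la2\ra\oplus\la4\ra.
\end{gather*}
Summand by summand one sees that
\begin{equation}\label{eq:selfdual}
W_n^\vee(n)\simeq W_n.
\end{equation}
In all cases $m\Gamma^\vee\subset\Gamma$, and $\Delta$ is isometric to a sublattice of index $m$ of $\Gamma$ (for $(\Z/4\Z)^2$ see \S\ref{ss:44}). In particular $\Gamma_p\simeq\Delta_p$ if $p\nmid m$. Whenever the table gives $\Gamma$ with a first summand $U$, we write $\Gamma=U\oplus W$.

\subsection{From local to global embeddings}

A non-degenerate lattice $T$ \emph{embeds locally} in $L$ if $T\otimes\mathbb{R}$ embeds in $L\otimes\mathbb{R}$ and $T_p\hra L_p$ for all $p$. The next two lemmas are standard.

\begin{lemma}\label{lem:hasse}
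If $T$ embeds locally in $L$, then $T\hra L'$ for some $L'$ in the genus of $L$. At finitely many primes the embedding $T_p\hra L'_p$ can be prescribed up to isometry.
\end{lemma}
\begin{proof}
By the Hasse--Minkowski theorem we may assume $T\subset L\otimes\Q$. Then $T_p$ is primitive in $L_p$ for almost all $p$. At each remaining or prescribed prime, Witt's theorem gives a lattice $L'_p\simeq L_p$ in $L\otimes\Q_p$ which contains $T_p$ as required. Replace $L_p$ by $L'_p$ at these primes.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $R$ and $C$ be complementary, and let $X$ be a K3 surface with transcendental lattice $T_X$.
\begin{itemize}
\item[(a)] If $R\hra\NS(X)$, then $T_X$ embeds locally in $C$.
\item[(b)] The converse holds if $\rho(X)\geq12$, or $X\in\cM_G$, or $\M_G\hra R$.
\item[(c)] A surface $X\in\cM_G$ is determined by the Hodge isometry class of $T_X$.
\end{itemize}
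\end{lemma}
\begin{proof}
For (a), note that $R^\perp\supset T_X$ is in the genus of $C$.

For (b), choose $T_X\hra C'$ with $C'$ in the genus of $C$, and glue $C'$ to $R$. The complement of $T_X$ in the result contains $R$ primitively and lies in the genus of $\NS(X)$. We claim that the discriminant group of this genus has at most $\rho(X)-2$ generators. This is clear if $\rho(X)\geq12$. Otherwise $G=\Z/2\Z$ and some lattice in the genus contains $\M_2$. Since $\M_2$ has rank $8$ and discriminant group $(\Z/2\Z)^6$, the bilinear form has rank at least $2$ modulo every prime, which proves the claim.

By \cite[Theorem 1.14.2]{N1}, $\NS(X)$ is therefore unique in its genus, and every isometry of its discriminant form lifts. The first property gives (b). Together with the Torelli theorem, the two properties give (c).
\end{proof}

\subsection{Lattices over $\Z_p$}

For a $\Z_p$-lattice $L$ we put $\ov L=L/pL$. Sublattices are allowed to be degenerate. We use the following classical facts (see \cite[Sections 92, 93]{O}). A unimodular sublattice is an orthogonal summand. An even unimodular lattice is determined by $(\ov L,q)$. An odd unimodular $\Z_2$-lattice is determined by $L\otimes\Q_2$. The isometries in (c) below are Eichler's transvections.

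\begin{lemma}\label{lem:local}
Let $L$ be a non-degenerate $\Z_p$-lattice.
\begin{itemize}
\item[(a)] If $T\hra L$, $y\in L^\vee$ and $(y,T)\subset N\Z_p$, then some $h\in y+NL^\vee$ is orthogonal to $T$. We call $h$ a \emph{lift} of $y$.
\item[(b)] If $y\in L^\vee$ is primitive, then $\det(y^\perp)=y^2\det L$, up to the square of a unit.
\item[(c)] If $L=U\oplus W$ is even and $h\in L\setminus pL^\vee$, then an isometry of $L$ sends $h$ into $U$. In particular $h^\perp\simeq W\oplus\la-h^2\ra$.
\item[(d)] If $p=2$ and $L=U\oplus J$ is odd and unimodular, then every primitive isotropic vector $v$ which is not characteristic is sent to $f$ by an isometry.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The linear form $(y,\cdot)/N$ on $T$ extends to $L$.

(b) This is the cofactor formula for the inverse of a Gram matrix.

(c) For $v\in W$ the map
$$\tau_v(x)=x+(x,e)v-\big((x,v)+q(v)(x,e)\big)e$$
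is an isometry. If $(h,e)$ is a unit, a suitable $\tau_v$ kills the $W$-component of $h$. The same holds with $e$ and $f$ exchanged. If neither $(h,e)$ nor $(h,f)$ is a unit, choose $v$ such that $(h,v)$ is a unit; then $(\tau_vh,f)$ is a unit.

(d) The linear forms $(v,x)$ and $x^2$ on $\ov L$ are distinct and non-zero. So there is $x$ with $(v,x)=1$ and $x^2$ even. The vectors $v,x$ span a copy of $U$. Its complement is odd, unimodular and rationally isometric to $J$, hence isometric to $J$.
\end{proof}

A quadratic space over $\F_2$ is \emph{split} if $q$ vanishes on the radical of the bilinear form and the quotient by the radical is a (possibly empty) sum of hyperbolic planes. If there is a surjection between two spaces which preserves $q$, then one is split exactly when the other is.

\begin{lemma}\label{lem:split}
A split subspace of $(\F_2^3,\,xy+z^2)$ lies in a plane $z=\alpha x+\beta y$ with $\alpha\beta=0$. These three planes are hyperbolic.
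\end{lemma}
\begin{proof}
The subspace does not contain $(0,0,1)$, so it lies in some plane $z=\alpha x+\beta y$. Such a plane is anisotropic if $\alpha=\beta=1$ and hyperbolic otherwise. Finally, a line lies in two such planes.
\end{proof}

\section{The intersection $\cL_G\cap\cM_G$}\label{sec:intersection}

We first define the common components and state a local result, Proposition \ref{prop:local}. We prove it group by group, and then we deduce Theorem \ref{thm:main}.

\subsection{Admissible vectors}

Suppose $\cD'_G\neq\emptyset$. We single out an element $\omega$ of order two in $\Gamma^\vee/\Gamma$.
\begin{itemize}
\item If $G=(\Z/4\Z)^2$, let $a,b$ be the basis of $\la4\ra^2$ and put $\omega=(a+b)/2$. This is the only class of order two on which $q$ is integral.
\item In the other four cases $\Gamma$ is $J(2)$ or $U\oplus J(2)$, with $J$ diagonal of odd determinant. Put $\omega=w/2$, where $w=(1,\ldots,1)\in J$. This is the only class in the $2$-primary part such that $(\omega,x)\equiv x^2\bmod\Z$ for all $x$ in that part.
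\end{itemize}
These characterizations show that $\omega$ is defined for every lattice in the genus of $\Gamma$, and that it determines a class $\omega_G\in\M_G^\vee/\M_G$.

\begin{definition}\label{def:Mprime}
Write $M_{d,G}=\Z H\oplus\M_G$ with $H^2=2d$. For $d\in\cD'_G$, the lattice $M'_{d,G}$ is obtained by adding $H/2+\omega_G$ to $M_{d,G}$.
\end{definition}

Let $\Gamma'$ be in the genus of $\Gamma$, and let $h\in\Gamma'^\vee$ be primitive with $h^2>0$. Glue $\Gamma'$ to $\M_G$. The complement of $h^\perp\subset\Gamma'$ consists of the vectors $kh+\mu$, where $k\in\Z$ and $\mu\in\M_G^\vee$ corresponds to the class of $kh$. Hence
\begin{equation}\label{eq:compl}
h^\perp\text{ is complementary to }\begin{cases}M_{q(h),G}&\text{if }h\in\Gamma',\\ M'_{4q(h),G}&\text{if }h\in\omega+\Gamma'.\end{cases}
\end{equation}

Every $d$ in Table \ref{tab:D} arises in this way. For $d\in\cD_G$ take $h_d=e+df\in\Gamma$. For $d\in\cD'_G$ and $\Gamma=U\oplus W$ take $h'_d=e+kf+\omega$, with $k=d/4-q(\omega)$. For $G=(\Z/2\Z)^3,(\Z/2\Z)^4$ write $J=U\oplus I_{2,s}$, where $s=4,3$. Then $2e+2kf+(1,\ldots,1)$ is characteristic of square $8k+2-s$, and $h'_d$ is half of the vector of this form whose square is $d$.

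\begin{definition}
Let $p\mid m$. A primitive vector $h\in\Gamma_p^\vee$ is \emph{admissible} in the following two cases.
\begin{itemize}
\item Type I: $h\in\Gamma_p$, and $q(h)$ lies in the closure of $\cD_G$ in $\Z_p$.
\item Type II: $p=2$, $h\in\omega+\Gamma_2$, and $4q(h)$ lies in the closure of $\cD'_G$ in $\Z_2$.
\end{itemize}
A $\Z_p$-lattice $T$ is \emph{good} if $T\hra h^\perp\subset\Gamma_p$ for some admissible $h$.
\end{definition}

Admissibility is an open condition, and it is preserved by multiplication by units. If $T\hra W_p\oplus\la-2d\ra$ with $d$ in the closure of $\cD_G$, then $T$ is good: take $h=e+df$. Here $d=0$ is allowed whenever it satisfies the congruences.

\begin{proposition}\label{prop:local}
Let $p\mid m$.
\begin{itemize}
\item[(A)] If $T\hra\Gamma_p$ and $T\hra\Delta_p$, then $T$ is good, with the following possible exception: $G=(\Z/2\Z)^2$, $T=T'(2)$ with $T'$ odd, and $T'$ has a primitive embedding in $I_{3,7}\otimes\Z_2$ which is orthogonal to a primitive copy of $A_2(2)\otimes\Z_2$.
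\item[(B)] If $h=h_d$ with $d\in\cD_G$, or $h=h'_d$ with $d\in\cD'_G$, then $h^\perp\otimes\Z_p\hra\Delta_p$.
\end{itemize}
\end{proposition}

The proof fills the next two subsections. In them all lattices are over $\Z_p$, and we drop the index $p$. The two embeddings in (A) are unrelated, and we pass from one to the other.

\subsection{The cyclic groups}

\subsubsection{The case $p^2\nmid n$}\label{ss:squarefree}
This argument also covers $G=\Z/2\Z\times\Z/6\Z$ with $p=3$. We have $\Gamma=U\oplus W$ and $\Delta\simeq U(p)\oplus W$, where $pW^\vee\subset W$ and $W^\vee(p)$ is even. For $L=W,\Gamma,\Delta$, the form $q$ makes $\widetilde L=L/pL^\vee$ a quadratic space over $\F_p$ with non-degenerate bilinear form. Moreover $\widetilde\Delta=\widetilde W$ and $\widetilde\Gamma=\ov U\oplus\widetilde W$.

Let $H$ and $H'$ be the images of $T$ in $\widetilde\Gamma$ and $\widetilde\Delta$. We claim that $H^\perp$ contains a non-zero vector with $q=0$. Suppose not. If $t\in T$ maps to zero in $H'$, then $q(t)$ and $(t,T)$ are divisible by $p$. So the image of $t$ in $H$ is a vector of $H^\perp$ with $q=0$, and it vanishes. We obtain a surjection $H'\to H$ which preserves $q$. A linear section of it is an isometry of $H$ onto a subspace of $\widetilde W$. By Witt's theorem, which holds also for $p=2$ \cite[Theorem 8.3]{EKM}, this isometry extends to $\widetilde\Gamma$. Hence $H^\perp$ contains a hyperbolic plane, a contradiction.

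Lift a vector as in the claim by Lemma \ref{lem:local}(a), with $N=p$. We get $h\in\Gamma\setminus p\Gamma^\vee$ orthogonal to $T$, with $p\mid q(h)$. It is admissible, so (A) holds.

In (B) the vector $h$ lies in $\Gamma\setminus p\Gamma^\vee$ and $p\mid q(h)$. So $h^\perp\simeq W\oplus\la-h^2\ra\hra W\oplus U(p)$.

\subsubsection{The cases $n=4,8$}
Part (B) holds because $\la-2d\ra\hra U(n)$ when $n\mid d$. For (A), put $k=2$, $K=\la-2\ra^2$ if $n=4$, and $k=1$, $K=\la2\ra\oplus\la4\ra$ if $n=8$. Then
$$\Gamma=U^k\oplus U(n)^{k-1}\oplus K,\qquad\Delta=U(n)^k\oplus W_0,\qquad W_0=U^{k-1}\oplus K.$$

Suppose first that $\ov T\subset\ov\Delta$ does not contain $\ov{U(n)^k}$. Then some $y\in\Delta^\vee$ is orthogonal to $T$ and takes an odd value on $U(n)^k$. Lemma \ref{lem:local}(c) applies to $y$ in the even lattice $\Delta^\vee(n)=U\oplus W_n^\vee(n)$. So an isometry of $\Delta$ moves $y$ into the dual of the summand $U(n)$ of $\Delta=U(n)\oplus W_n$. Therefore $T\hra W_n\oplus\la-2d\ra$ with $n\mid d$, and $T$ is good.

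Otherwise $T$ has a primitive sublattice $S$ of rank $2k$ which lies in $U(n)^k\oplus2W_0$. For $s=u+2w\in S$ and $t=u'+w'\in T$, with $w,w'\in W_0$, we have
\begin{equation}\label{eq:S}
q(s)\equiv0,\qquad(s,t)\equiv2(w,w')\pmod4.
\end{equation}
Now view $T$ in $\Gamma$. No primitive vector of $K$ has $q\equiv0\bmod4$. So the kernel of the projection $\ov S\to\ov{U^k}$ lies in $\ov{U(n)^{k-1}}$, and the image has dimension at least $2$. The image is also totally isotropic. This forces $k=2$ and $n=4$, and the image is a maximal isotropic subspace of $\ov{U^2}$. By \eqref{eq:S} the image of $T$ is orthogonal to this subspace, hence equal to it. Thus $(T,T)\subset2\Z_2$.

Going back to $\Delta$, we see that the image of $T$ in $\ov U\subset\ov{W_0}$ has dimension at most one. By \eqref{eq:S}, the vectors $s\in S$ with $(s,T)\subset4\Z_2$ form a subspace of $\ov S$ of dimension at least $3$. One of them has non-zero image in $\ov{U^2}\subset\ov\Gamma$. Lift it to $h\in s+4\Gamma^\vee$. Then $h\in\Gamma\setminus2\Gamma^\vee$. Since $\Gamma^\vee(4)$ is even, $q(h)\equiv q(s)\equiv0\bmod4$. So $h$ is admissible.

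\subsection{The non-cyclic groups}

\subsubsection{The groups $(\Z/2\Z)^3$ and $(\Z/2\Z)^4$}
Here $\Gamma=J(2)$ and $\Delta=J^{\ev}(2)$. Because $T\hra\Delta$, the sublattice $T(1/2)$ of $J$ is even. So $w$ has even products with it, and lifts to a characteristic vector $w'\in J$ orthogonal to it. For $h=w'/2$ we get $4q(h)=w'^2\equiv w^2\bmod8$, and $w^2$ is $-2$ or $-1$ respectively. So $h$ is admissible of type II.

Part (B) holds because the complement of a characteristic vector lies in $J^{\ev}$.

\subsubsection{The group $(\Z/3\Z)^2$}
Here $W=U(3)^2$ and $\Delta=Y\oplus W$, with $q=x^2+3xy$ on $Y$.

Suppose $q(T)\not\subset3\Z_3$. The embedding in $\Delta$ shows that the values of $q$ on $\ov T$ are exactly $0$ and $1$. So the image of $T$ in $\ov U\subset\ov\Gamma$ is spanned by $e+f$. A lift $h\in e-f+3\Gamma^\vee$ has $q(h)\equiv2\bmod3$, and it is admissible.

Suppose $q(T)\subset3\Z_3$. Then the linear form $x$ vanishes on $\ov T\subset\ov\Delta$. Lift it to $\lambda=ax+3by+3\mu\in\Delta^\vee$, where $a\equiv1\bmod3$ and $\mu\in W^\vee$. Put $C=\lambda^\perp\supset T$. Then $\ov C=\{x=0\}$ maps onto $\ov W$, and on $C$ the form $q$ agrees modulo $9$ with $q$ of the $W$-component. Hence $C(1/3)$ contains $U^2$, and $C\simeq W\oplus\la-2d\ra$ for some $d$. We have
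$$\lambda^2=2ab-2b^2+9\mu^2\equiv2b(1-b)\pmod3.$$
By Lemma \ref{lem:local}(b) we may take $d=9\lambda^2/2$, which is $0$ or $9$ modulo $27$. So $T$ is good.

For (B) we need a primitive vector of $Y$ with $q=-d$. Take $(1,-(d+1)/3)$ if $d\equiv2\bmod3$, and $(3,-1-d/9)$ if $d\equiv0,9\bmod27$.

\subsubsection{The group $\Z/2\Z\times\Z/4\Z$}\label{ss:24}
Here $W=U(2)\oplus U(4)$. We have $T=T'(2)$, where $T'$ is even and embeds in $\Delta'=\Delta(1/2)$. In suitable coordinates,
$$q=z_1^2-z_2^2+xy+2x'y'\quad\text{on }\Delta'.$$
The form $q$ vanishes on the image of $T$ in $\ov U\subset\ov\Gamma$. So we may assume $T\subset\la e,2f\ra\oplus W$, which means $T'\hra\Gamma'=U^2\oplus U(2)$. Let $H$ be the image of $T'$ in $\ov{U^2}$.

If $H^\perp$ contains a vector with $q=1$, lift it to $h\in\Gamma'$ orthogonal to $T'$; then $q(h)$ is odd. Lemma \ref{lem:local}(c) gives $T\hra W\oplus\la-2d\ra$ with $d=2q(h)\equiv2\bmod4$. So $T$ is good.

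Otherwise $q$ vanishes on $H^\perp$. Then $H^\perp$ is the radical of $H$ and $H/H^\perp$ is hyperbolic, so $\ov{T'}$ is split. Apply Lemma \ref{lem:split} to the image of $T'\subset\Delta'$ under $(x,y,z_1+z_2)$. We find a form $z_1+z_2+\alpha x+\beta y$, with $\alpha\beta=0$, which vanishes on $\ov{T'}$. Lift it to
$$\lambda=\lambda_1z_1+\lambda_2z_2+\lambda_3x+\lambda_4y+\lambda_5x'+\lambda_6y'\in\Delta'^\vee,$$
and put $C=\lambda^\perp\supset T'$. The space $\ov C$ contains a hyperbolic plane, so $C=U\oplus C_1$, where $\ov{C_1}$ is the radical $\{x=y=z_1+z_2=0\}$ of $\ov C$. On $C_1$ we have $q\equiv2x'y'\bmod4$. So $C_1(1/2)$ is even and contains $U$.

Thus $C(2)\simeq W\oplus\la-2d\ra$, and by Lemma \ref{lem:local}(b) we may take
$$d=4\lambda^2=2(\lambda_1^2-\lambda_2^2)+8\lambda_3\lambda_4+4\lambda_5\lambda_6.$$
Since $\lambda_1,\lambda_2$ are odd and $\lambda_3\lambda_4,\lambda_5,\lambda_6$ are even, $16$ divides $d$. So $T$ is good.

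For (B), every $d\in\cD_G$ equals $2(z_2^2-z_1^2)$ with $z_1,z_2$ coprime. Hence $\la-2d\ra\hra\la4\ra\oplus\la-4\ra$.

\subsubsection{The group $(\Z/4\Z)^2$}\label{ss:44}
Let $I=I_{3,1}$, with orthogonal basis $\epsilon_1,\ldots,\epsilon_4$ and $\epsilon_4^2=-1$. Then
$$\Delta':=\Delta(1/2)=\{x\in I^{\ev}: x_4\text{ is even}\}.$$
This lattice is generated by $2I$ and by the non-characteristic vectors of square $2\bmod4$. So it is preserved by $O(I)$. The plane $\Delta'/2I$ is anisotropic for $q$.

The vectors $\epsilon_1-\epsilon_4$, $\epsilon_3+\epsilon_4$ and $\epsilon_2\pm(\epsilon_1-\epsilon_3-\epsilon_4)$ form a basis of $I^{\ev}$, and $x_4$ is odd on each of them. Sending them to $e,2f,a,b$ identifies $I^{\ev}(2)$ with a sublattice of index two of $\Gamma$. It also identifies $\Delta$ with
$$\{v\in\Gamma:(\phi,v)\equiv0\bmod4\},\qquad\phi=e+2f+\omega.$$
Write $T=T'(2)$ with $T'\hra\Delta'$.

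Suppose $T'$ is primitive in $I^{\ev}$. As $\Gamma/\Delta$ is cyclic, $T$ is primitive in $\Gamma$. Lift $\phi$ to $h=\phi+4v$, with $v=u+(za+z'b)/4$ and $u\in U$. Then
$$q(h)\equiv3+2(z+z')+2(z^2+z'^2)\equiv3\pmod4,$$
so $h$ is admissible of type II.

Otherwise $T'$ has a primitive vector $t=2y$, with $y\in I^{\ev}$ and $y_4$ odd. In particular $4\mid q(t)$ and $(t,T')\subset2\Z_2$. As in \S\ref{ss:24}, the embedding in $\Gamma$ gives $T'\hra U\oplus\la2\ra^2$. No primitive vector of $\la2\ra^2$ has $4\mid q$, so the $U$-component of $t$ is primitive. By Lemma \ref{lem:local}(c) we may assume $t=e+q(t)f$.

Let $S\subset T'$ consist of the vectors with $e$-coordinate zero, so that $T'=\Z_2t+S$. The $f$-coordinate of $s\in S$ is $(s,t)$, which is even. Hence the projection gives $S\hra\la2\ra^2$.

We return to $\Delta'$ and claim that an isometry of $I$ moves $S$ into $\la\epsilon_1,\epsilon_2\ra$.

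If $S$ has rank two, it has an orthogonal basis $r_1,r_2$ with $r_i^2=2$. The two classes in $\Delta'/2I$ are non-zero and orthogonal, so they coincide. Hence $(r_1\pm r_2)/2$ is an orthonormal pair in $I$. Its complement is odd, because $r_1$ is not characteristic. So the complement is $I_{1,1}$, and the claim follows.

If $S=\Z_2s$, then $q(s)$ is a sum of two squares which are not both even. If $q(s)$ is odd, put $x=s$. If $q(s)$ is even, then $s\in2I$; put $x=s/2$, so that $x^2\equiv1\bmod4$. In both cases $x^2=x_0^2$ for some $x_0\in\la\epsilon_1,\epsilon_2\ra$. Modulo $2$, and up to permuting $\epsilon_1,\epsilon_2,\epsilon_3$, the vector $x$ is $\epsilon_1+\epsilon_2$ in the first case, and $\epsilon_1$ or $\epsilon_1+\epsilon_2+\epsilon_4$ in the second. Choose a permutation $\pi$ of $\epsilon_1,\epsilon_2,\epsilon_3$ such that $\pi x_0$ is congruent to $\epsilon_1+\epsilon_3$, $\epsilon_2$, $\epsilon_3$ respectively. Then $(x-\pi x_0)^2\equiv2\bmod4$. The reflection in $x-\pi x_0$ therefore preserves $I$, and it sends $x$ to $\pi x_0$. The claim is proved.

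After applying this isometry we still have $t=2y$ with $y\in I^{\ev}\setminus\Delta'$, so $y_4$ is odd. Then $T'$ lies in the primitive sublattice
\begin{equation}\label{eq:C44}
\la\epsilon_1+\epsilon_2,\ \epsilon_1-\epsilon_2\ra\oplus\Z_2(2y_3\epsilon_3+2y_4\epsilon_4)\subset\Delta'.
\end{equation}
So $T\hra W\oplus\la-2d\ra$ with $d=4(y_4^2-y_3^2)$. This number is $4\bmod16$ or $0\bmod32$, and $T$ is good.

For (B), every $d\in\cD_G$ is $4(y_4^2-y_3^2)$ with $y_4$ odd, and we use \eqref{eq:C44}. If $d\in\cD'_G$, then $h'_d\in\phi+4\Gamma^\vee$, so its complement lies in $\Delta$.

\subsubsection{The groups $(\Z/2\Z)^2$ and $\Z/2\Z\times\Z/6\Z$ at $p=2$}\label{ss:22}
Here $\Gamma=U\oplus J(2)$ and $\Delta\simeq U\oplus J^{\ev}(2)$, with $J=I_{2,6}$ and $J=\la1\ra\oplus\la3\ra$ respectively. Products of vectors of $J$ are computed in $J$. So $w^2=\mp4$ and $q(xe+yf+j)=xy+j^2$.

\emph{Step 1: the split case.} Suppose $\ov T$ is split. Apply Lemma \ref{lem:split} to the image of $T\subset\Gamma$ under $(x,y,j^2)$. We find $\alpha,\beta$ with $\alpha\beta=0$ such that $\beta e+\alpha f+w/2$ has even products with $T$. A lift has the form $h=u+w'/2$, with $u\in U$, $q(u)$ even and $w'$ characteristic. Then $4q(h)=4q(u)+w'^2\equiv4\bmod8$, so $T$ is good.

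\emph{Step 2: rescaling.} Suppose $\ov T$ is not split. Since $q$ is even on $J^{\ev}(2)$, the image of $T$ in $\ov U\subset\ov\Delta$ is not split, so it is the line spanned by $e+f$. Thus $T=T'(2)$ with $T'$ odd, and
$$T'\hra\Delta^+:=I_{1,1}\oplus J^{\ev},$$
where $I_{1,1}$ has basis $a_1=e+f$, $a_2=e-f$. Put $c=a_1+a_2$. Then $\Delta$ is generated by $\Delta^+(2)$ and $c/2$. So a primitive sublattice of $\Delta^+$ is primitive in $\Delta$ if and only if its reduction does not contain $\ov c$.

The image of $T$ in $\ov U\subset\ov\Gamma$ also lies in a line. The corresponding sublattice of index two of $U$ is $U(2)$ or $I_{1,1}(2)$. Therefore
$$T'\hra\Gamma^+:=U\oplus J\simeq I_{1,1}\oplus J.$$

One of $w+2a_1$, $w+2a_2$ is a primitive, isotropic, non-characteristic vector $v$ of $I_{1,1}\oplus J$, and $\Delta^+=\{x:(x,v)\text{ is even}\}$. By Lemma \ref{lem:local}(d),
$$\Delta^+\simeq J\oplus U(2).$$
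We use this model from now on, and call $u_1,u_2$ the standard basis of $U(2)$. Its characteristic vectors are congruent to $w+\alpha u_1+\beta u_2$ modulo $2$, and have square $4+4\alpha\beta$ modulo $8$. Since $c$ is characteristic and isotropic, $\ov c=\ov w+\ov u_1+\ov u_2$.

\emph{Step 3: $\ov{T'}$ does not contain $\ov{U(2)}$.} The linear forms on $\ov{\Delta^+}$ which vanish on $\ov{T'}$ and not on $\ov c$ span the annihilator of $\ov{T'}$. So one of them is non-zero on $u_1$ or on $u_2$, say on $u_1$. Lift it to
$$y=j+(\alpha u_1+\beta u_2)/2\in(\Delta^+)^\vee,\qquad j\in J,$$
orthogonal to $T'$. Then $\beta$ and $j^2+\alpha+\beta$ are odd, so $y^2=j^2+\alpha\beta$ is even. The map $x\mapsto x-\beta^{-1}(y,x)u_1$ embeds $J$ isometrically in $y^\perp$. By Lemma \ref{lem:local}(b), $y^\perp\simeq J\oplus\la-d\ra$ with $d=4y^2\equiv0\bmod8$. So $T$ is good.

\emph{Step 4: $\ov{T'}$ contains $\ov{U(2)}$.} Choose $t_i\in T'$ congruent to $u_i$ modulo $2\Delta^+$. Then
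$$(t_i,T')\subset2\Z_2,\qquad t_i^2\equiv0,\qquad(t_1,t_2)\equiv2\pmod4.$$
In the unimodular lattice $\Gamma^+$, lift $t_i$ to $h_i=t_i+2x_i$ orthogonal to $T'$. Then $h_i^2\equiv0\bmod4$, and
$$(h_1,h_2)=-(t_1,t_2)+4(x_1,x_2)\equiv2\pmod4.$$
So $h_1,h_2$ span a primitive sublattice $P(2)$ of $\Gamma^+$ with $P$ even and unimodular, that is, $P\simeq U$ or $P\simeq A_2$. Since $T'$ is odd, it has rank at least $3$. Hence $\rk\Gamma^+\geq5$, and $G=(\Z/2\Z)^2$.

If $P\simeq A_2$, we are in the exceptional case of (A). If $P\simeq U$, then $T'$ is orthogonal to a primitive isotropic vector, which is not characteristic because $T'$ is odd. Lemma \ref{lem:local}(d) gives $T'\hra J\oplus\la0\ra$, and $T$ is good.

\emph{Step 5: part (B).} If $8\mid d$, the sublattice $J\oplus\Z_2(u_1-\frac d4u_2)\simeq J\oplus\la-d\ra$ of $\Delta^+$ is primitive, and its reduction does not contain $\ov c$. So $W\oplus\la-2d\ra\hra\Delta$.

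If $d\in\cD'_G$, then $h'_d=e+kf+w/2$ with $k$ even. Take $v\in J$ of odd square. The transvection $\tau_v$ of $\Gamma$ sends $h'_d$ into $w/2+2\Gamma^\vee$. The complement of such a vector lies in $U\oplus J^{\ev}(2)=\Delta$.

This completes the proof of Proposition \ref{prop:local}.\qed

\subsection{The common components}

Recall the set $\mathcal{Z}_G$ from the introduction. We return to lattices over $\Z$.

\begin{lemma}\label{lem:good}
A surface $X\in\cM_G$ lies in $\mathcal{Z}_G$ if and only if $T_X\otimes\Z_p$ is good for every $p\mid m$.
\end{lemma}
\begin{proof}
Suppose $X$ is polarized by $M_{d,G}$ with $d\in\cD_G$, or by $M'_{d,G}$ with $d\in\cD'_G$. By Lemma \ref{lem:transfer}(a) and \eqref{eq:compl}, $T_X$ embeds locally in the complement of $h_d$, respectively $h'_d$. These vectors are admissible at every $p\mid m$.

Conversely, suppose $T_X\otimes\Z_p$ is good for every $p\mid m$. The lattice $T_X$ embeds locally in $\Gamma$. By Lemma \ref{lem:hasse} there is an embedding $T_X\hra\Gamma'$, with $\Gamma'$ in the genus of $\Gamma$, such that for each $p\mid m$ some admissible $h_p\in(\Gamma'_p)^\vee$ is orthogonal to $T_X$.

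The complement of $T_X$ in $\Gamma'\otimes\Q$ has a positive direction. By weak approximation it contains a vector $h$ with $h^2>0$ which is close enough to each $h_p$ to be admissible. Multiplying by a rational number prime to $m$, we make $h$ primitive in $\Gamma'^\vee$. Then either $h\in\Gamma'$ and $q(h)\in\cD_G$, or $h\in\omega+\Gamma'$ and $4q(h)\in\cD'_G$. Since $T_X\hra h^\perp$, we conclude by \eqref{eq:compl} and Lemma \ref{lem:transfer}(b).
\end{proof}

\begin{theorem}\label{thm:main}
For every $G$, the set $\mathcal{Z}_G$ is a union of infinitely many families of dimension $19-\rk\M_G$, and $\mathcal{Z}_G\subset\cL_G\cap\cM_G$. If $G\neq(\Z/2\Z)^2$, then
$$\cL_G\cap\cM_G=\mathcal{Z}_G.$$
\end{theorem}
\begin{proof}
By \eqref{eq:compl}, each lattice occurring in $\mathcal{Z}_G$ has a complementary lattice. So it defines a non-empty family of the stated dimension. There are infinitely many families because the determinants are unbounded.

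Let $X\in\mathcal{Z}_G$. Then $X\in\cM_G$ by Theorem \ref{thm:gar}, and $T_X$ embeds locally in the complement of some $h_d$ or $h'_d$. This complement embeds locally in $\Delta$: use Proposition \ref{prop:local}(B) for $p\mid m$, and $\Gamma_p\simeq\Delta_p$ for the other primes. So $X\in\cL_G$, by Lemma \ref{lem:transfer}(b) and Theorem \ref{thm:nik}.

Now let $G\neq(\Z/2\Z)^2$ and $X\in\cL_G\cap\cM_G$. Then $T_X$ embeds locally in both $\Gamma$ and $\Delta$. By Proposition \ref{prop:local}(A) it is good at every $p\mid m$. Hence $X\in\mathcal{Z}_G$ by Lemma \ref{lem:good}.
\end{proof}

\begin{remark}\label{rem:dihedral}
The theorem fails for the dihedral group $G$ of order $10$. The quotient has singularities $2A_4+8A_1$, and $\M_G$ is an overlattice of index two of the corresponding root lattice \cite{X}. So the families in $\cL_G$ and $\cM_G$ have dimension $3$.

The lattice $\M_G^\perp$ has rank $6$, and the $2$-primary part of its discriminant group needs $6$ generators. Hence its bilinear form vanishes modulo $2$. If $X\in\cL_G\cap\cM_G$, then $X\in\cL_5$, so $T_X/2T_X$ is a totally isotropic subspace of the reduction of $U\oplus U(5)^2$. This gives $\rk T_X\leq3$. The intersection thus has dimension at most one.
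\end{remark}

\section{The Klein group}\label{sec:klein}

In this section $G=(\Z/2\Z)^2$. We show that the exception in Proposition \ref{prop:local} does occur, and we identify the surfaces it produces.

Let $Q$ be an even lattice of signature $(1,1)$ with $\det Q\equiv3\bmod8$; for instance $Q=[2,1,-2k]$ with $k>0$ odd. Over $\Z_2$, both $Q$ and $Q(-1)$ are isometric to $A_2$. Put
$$R_Q=Q(4)\oplus E_7(-1)\oplus\la-2\ra^5,\qquad\Theta'_Q=Q(-2)\oplus I_{1,5},\qquad\Theta_Q=\Theta'_Q(2).$$
The lattices $E_7(-1)$ and $\la2\ra$ have the same discriminant form, and so do $\la2\ra^4$ and $\la-2\ra^4$. Hence $R_Q$ and $\Theta_Q$ are complementary, and $\cP(R_Q)$ is a non-empty family of dimension $6$.

\begin{lemma}\label{lem:theta}
The lattice $\Theta_Q$ embeds locally in $\Gamma$ and in $\Delta$, but $\Theta_Q\otimes\Z_2$ is not good.
\end{lemma}
\begin{proof}
Every even binary lattice embeds primitively in $U^2$. So $\Theta'_Q\hra U^2\oplus I_{1,5}\simeq I_{3,7}$. For odd $p$ we have $\Gamma_p\simeq\Delta_p\simeq I_{3,7}(2)\otimes\Z_p$, which settles the odd primes and the real place. From now on we work over $\Z_2$, where $\Theta'_Q\simeq A_2(2)\oplus I_{1,5}$. We use the notation of \S\ref{ss:22}.

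Write $\Gamma=U\oplus U(2)\oplus I_{1,5}(2)$, with $u_1,u_2$ the basis of $U(2)$. The vectors $e+4f$ and $u_1+2u_2+4f$ span a primitive copy of $A_2(4)$. So $\Theta_Q\hra\Gamma$.

Write $\Delta^+=I_{1,5}\oplus I_{1,1}\oplus U(2)$, and take $\epsilon\in I_{1,1}$ with $\epsilon^2=1$. The vectors $u_1-u_2$ and $u_2+2\epsilon$ span $[-4,2,4]\simeq A_2(2)$. This gives $\Theta'_Q\hra\Delta^+$ with reduction $\ov{I_{1,5}}\oplus\ov{U(2)}$. The reduction does not contain $\ov c$, because $\ov w$ has a non-zero component in $\ov{I_{1,1}}$. So $\Theta_Q\hra\Delta$.

Suppose $\Theta_Q\hra\Gamma$ is orthogonal to an admissible vector of type I. By Lemma \ref{lem:local}(c),
$$\Theta'_Q\hra J\oplus\la-d\ra\hra J\oplus U,\qquad8\mid d.$$
So the complement $P$ of $\Theta'_Q$ in $J\oplus U$ has a primitive vector of square $d$. On the other hand $P$ has rank two, and its discriminant bilinear form is that of $A_2(2)$. Thus $P(1/2)$ is even and unimodular. Its determinant is $3$ up to squares, so $P\simeq A_2(2)$. But all primitive vectors of $A_2(2)$ have square $4\bmod8$, a contradiction.

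Suppose $\Theta_Q\hra\Gamma$ is orthogonal to an admissible vector of type II. Then $\ov{\Theta_Q}\cap\ov J$ lies in the hyperplane $\{j^2=0\}$ of $\ov J$. The image of $\Theta_Q$ in $\ov U$ is totally isotropic, so this intersection has dimension at least $7$ and equals the hyperplane. For two vectors $2u+j$ and $2u'+j'$ of $\Theta_Q$, the product in $\Theta'_Q$ is congruent to $(j,j')$ modulo $2$. Hence $\ov{\Theta'_Q}$ has a subspace on which the form is alternating of rank $6$. This is impossible: the quotient of $\ov{\Theta'_Q}$ by its radical is $\ov{I_{1,5}}$, which has dimension $6$ and is not alternating.
\end{proof}

\begin{theorem}\label{thm:klein}
For $G=(\Z/2\Z)^2$ one has
$$\cL_G\cap\cM_G=\mathcal{Z}_G\cup\bigcup_Q\cP(R_Q).$$
A K3 surface with N\'eron--Severi group $R_Q$ does not lie in $\mathcal{Z}_G$. So the intersection has infinitely many components of dimension $7$ and infinitely many of dimension $6$.
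\end{theorem}
\begin{proof}
If $X\in\cP(R_Q)$, then $\rho(X)\geq14$ and $T_X$ embeds locally in $\Theta_Q$. Lemmas \ref{lem:theta} and \ref{lem:transfer} give $X\in\cL_G\cap\cM_G$. If $\NS(X)\simeq R_Q$, then $T_X$ is in the genus of $\Theta_Q$, so $X\notin\mathcal{Z}_G$ by Lemmas \ref{lem:theta} and \ref{lem:good}.

Conversely, let $X\in\cL_G\cap\cM_G$ lie outside $\mathcal{Z}_G$. By Lemma \ref{lem:good}, $T_X\otimes\Z_2$ falls under the exception in Proposition \ref{prop:local}. So $T'=T_X(1/2)$ is an odd lattice, and it embeds locally in $I_{3,7}$. By Lemma \ref{lem:hasse}, there is an embedding $T'\hra L$, with $L$ in the genus of $I_{3,7}$, whose complement contains over $\Z_2$ a primitive copy of $A_2(2)$.

By weak approximation, choose a rational plane orthogonal to $T'$, of signature $(1,1)$, which is $2$-adically close to this copy. It meets $L$ in a lattice $Q(2)$, where $Q$ is even and $\det Q\equiv3\bmod8$.

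The complement of $Q(2)$ in $L$ contains $T'$, so it is odd. It has the same signature and the same discriminant bilinear form as $\Theta'_Q$. These data determine the genus of an odd lattice \cite[Section 1.16]{N1}. So $T_X$ embeds locally in $\Theta_Q$, and $X\in\cP(R_Q)$ by Lemma \ref{lem:transfer}(b).

The last assertion follows because $|\det R_Q|$ is unbounded.
\end{proof}

\section{Infinite towers of isogenous K3 surfaces}\label{sec:towers}

In this section $G=\Z/n\Z$. For $n=2,3,4$ the push-forward by the quotient map was computed explicitly in \cite{vGS}, \cite{GP} and \cite{P1}. The following uniform description is enough for our purpose.

\begin{lemma}\label{lem:push}
Let $\sigma$ be a symplectic automorphism of order $n$ of $X$, and let $Y$ be the quotient. Then $\M_n^\perp\subset H^2(Y,\Z)$ is Hodge isometric to $\big(H^2(X,\Z)^\sigma\big)^\vee(n)$.
\end{lemma}
\begin{proof}
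Let $\pi:X\dra Y$ be the quotient map. The map $\pi_*$ takes values in $\M_n^\perp$, and $\pi^*\pi_*=\sum_i(\sigma^*)^i$. So $\pi_*$ factors through the orthogonal projection $\mathrm{pr}$ onto $H^2(X,\Q)^\sigma$, and $(\pi_*x)^2=n\,\mathrm{pr}(x)^2$. By unimodularity, the image of $\mathrm{pr}$ is $(H^2(X,\Z)^\sigma)^\vee$.

We obtain an isometric embedding of $(H^2(X,\Z)^\sigma)^\vee(n)$ in $\M_n^\perp$, compatible with the Hodge structures. By \eqref{eq:selfdual} both lattices are in the genus of $U\oplus W_n$, so the embedding is onto.
\end{proof}

\begin{theorem}\label{thm:towers}
Let $2\leq n\leq8$ and $d\geq1$. Every $Y\in\cP(M_{d,n})$ is the quotient by $\Z/n\Z$ of a surface in $\cP(M_{nd,n})$. Every $X\in\cP(M_{nd,n})$ has a quotient by $\Z/n\Z$ in $\cP(M_{d,n})$.
\end{theorem}
\begin{proof}
Consider a lattice $\Delta'$, a line $\ell\subset\Delta'\otimes\Q$, and a K3 period orthogonal to $\ell$. Assume that $\Delta'$ is in the genus of $\Delta$ and that, at every prime,
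\begin{equation}\label{eq:pair}
(\Delta',\ell)\simeq\big(U(n)\oplus W_n,\ \la e+df\ra\big).
\end{equation}
Put $\Gamma'=\Delta'^\vee(n)$. By \eqref{eq:selfdual}, condition \eqref{eq:pair} is equivalent to asking that $(\Gamma',\ell)$ be isometric to $(U\oplus W_n,\la e+df\ra)$ at every prime. So $\ell^\perp\cap\Delta'$ is complementary to $M_{nd,n}$, and $\ell^\perp\cap\Gamma'$ is complementary to $M_{d,n}$.

Glue $\Delta'$ to $\Omega_n$. The surjectivity of the period map gives a K3 surface $X_0$, which is projective because $\ell$ is positive. By Theorem \ref{thm:nik}, $X_0$ has a symplectic automorphism of order $n$ whose invariant lattice is Hodge isometric to $\Delta'$. Let $Y_0$ be the quotient. By Lemma \ref{lem:push}, $T_{X_0}$ and $T_{Y_0}$ are the transcendental parts of $\Delta'$ and $\Gamma'$. Lemma \ref{lem:transfer}(b) gives $X_0\in\cP(M_{nd,n})$ and $Y_0\in\cP(M_{d,n})$.

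Given $Y$, take $\Gamma'=\M_n^\perp\subset H^2(Y,\Z)$, $\ell=\Q H$, and the period of $Y$. Since $\Z H\oplus\M_n$ is primitive, $H$ is primitive in $\Gamma'^\vee$. So \eqref{eq:pair} holds by Lemma \ref{lem:local}(c). The lattices $T_{Y_0}$ and $T_Y$ are Hodge isometric, hence $Y_0\simeq Y$ by Lemma \ref{lem:transfer}(c).

Given $X$, the lattice $C=M_{nd,n}^\perp\subset H^2(X,\Z)$ is in the genus of $(e+df)^\perp\subset\Delta$. By Lemma \ref{lem:hasse} there is an embedding $C\hra\Delta'$ such that $\ell=C^\perp$ satisfies \eqref{eq:pair} at the primes dividing $n$. At the other primes $\Delta'$ is unimodular, and \eqref{eq:pair} follows from Lemma \ref{lem:local}(b) and (c). Taking the period of $X$, we get $X_0\simeq X$ in the same way.
\end{proof}

\begin{corollary}\label{cor:towers}
Let $2\leq n\leq8$. A K3 surface $Z$ lies in $\cL_n\cap\cM_n$ if and only if there is an infinite sequence
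$$\cdots\dra Z_2\dra Z_1\dra Z\dra Z_{-1}$$
of quotients by symplectic automorphisms of order $n$. In this case one can choose $Z_k\in\cP(M_{n^{k+1}d,n})$ for all $k$, with a fixed $d$.
\end{corollary}
\begin{proof}
The sequence clearly implies $Z\in\cL_n\cap\cM_n$. Conversely, Theorem \ref{thm:main} gives $Z\in\cP(M_{nd,n})$ for some $d$. Now apply Theorem \ref{thm:towers} once downwards and repeatedly upwards.
\end{proof}

\end{document}
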